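\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{thlett}{Theorem}
\renewcommand{\thethlett}{\Alph{thlett}}
\newtheorem{corlett}[thlett]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Detection of the Casson invariant\\ by Magnus representations}
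\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.} We prove that the Casson invariant of a homology 3-sphere is determined by the action of a Torelli gluing map on a solvable quotient of the fundamental group of the Heegaard surface, whereas no nilpotent quotient is sufficient. More precisely, the core of the Casson invariant vanishes on the kernel of the Magnus representation with coefficients in the Heisenberg group. Morita asked whether the classical Magnus representation already has this property. We show that it does in genus $2$ and $3$. In higher genus we show only that it determines the Casson invariant modulo $12$, and hence all the Birman--Craggs homomorphisms. The proofs express a count of Dehn twists as a Chern number on the torus of characters.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

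A homology 3-sphere can be presented by an element of the Torelli group of a surface, used to reglue a Heegaard splitting of $S^3$. This element is determined by the automorphism it induces on the fundamental group of the surface. Every invariant of homology 3-spheres is therefore a function of that automorphism, and one may ask whether a small quotient of the fundamental group carries the same information. We study this question for the Casson invariant $\lambda$. Throughout, $\Sigma$ is a compact connected oriented surface of genus $g\geq 2$ with one boundary component, $\pi$ is its fundamental group, based on the boundary, and $\M$ is its mapping class group. The subgroup of $\M$ acting trivially on the nilpotent quotient $\pi/\Gamma_{k+1}\pi$ is denoted by $J_k$. Thus $\I:=J_1$ is the Torelli group and $\K:=J_2$ is the Johnson kernel.

For nilpotent quotients the answer is negative. A Heegaard embedding $j:\Sigma\to S^3$ gives a function $\lambda_j(\varphi):=\lambda(S^3_{j,\varphi})$ on $\I$. Morita \cite{mor89} proved that its restriction to $J_3$ is a homomorphism independent of $j$, which we denote by $\lambda$. It equals $-d/24$, where $d:\K\to\Z$ is the \emph{core of the Casson invariant}. Hain \cite{hain} showed that $\lambda$ is non-zero on every $J_k$, $k\geq3$. Faes \cite{faes} constructed an element of $J_4$ with $\lambda=1$, and deduced that $J_4$ produces all homology 3-spheres. By Pitsch and Riba \cite{PR}, $J_5$ does not. The next quotients to try are the solvable ones, and the action on these is described by Magnus representations.

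Here are the definitions. Choose free generators $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ of $\pi$ such that the boundary loop is $\zeta=\prod_i[\alpha_i,\beta_i]$. The augmentation ideal $I\subset\Z\pi$ is a free left module on the elements $\alpha_i-1$ and $\beta_i-1$. Let $\rho:\pi\to G$ be a surjection with kernel $\Delta$. The mapping classes $\varphi$ with $\rho\circ\varphi=\rho$ act linearly on $\Z G\otimes_{\Z\pi}I\simeq(\Z G)^{2g}$. This is the \emph{Magnus representation} $r_G$ (see \cite{mor93}). By a theorem of Magnus \cite{magnus}, $r_G(\varphi)=1$ if and only if $\varphi$ acts trivially on $\pi/[\Delta,\Delta]$.

We consider two choices of $G$. For $H:=H_1(\Sigma;\Z)$ we get the classical Magnus representation $r_H$ of $\I$, which records the action on the metabelian quotient $\pi/\pi''$. Its kernel is non-trivial \cite{suz02}, and even infinitely generated \cite{CF}. The second choice is the Heisenberg group
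\[
\He:=\langle a_1,b_1,\dots,a_g,b_g,q \mid [a_i,b_i]=q,\ \text{all other pairs of generators commute}\rangle,
\]
with $\alpha_i\mapsto a_i$ and $\beta_i\mapsto b_i$. It is the quotient of $\pi/\Gamma_3\pi$ obtained by applying the intersection form $\omega$ to the center $\Lambda^2H$. So $r_\He$ is defined on $\K$, and setting $q=1$ gives back $r_H$. Such coefficients were used by Blanchet, Palmer and Shaukat \cite{BPS}. As $\pi''\subset\Gamma_4\pi$, we have
\[
\Ker(r_\He)\subset\Ker(r_H)\subset J_3 .
\]

Morita \cite[Problem 7]{mor06} asked whether $r_H$ detects the core of the Casson invariant, that is, whether $\lambda$ vanishes on $\Ker(r_H)$. We know of no earlier result on this problem, and of no solvable quotient of $\pi$ that was known to determine $\lambda$. We prove the following.

\begin{thlett}\label{thA}
If $g=2$ or $g=3$, then $\lambda$ vanishes on $\Ker(r_H)$. For every $g\geq2$, we have $\lambda(\Ker(r_H))\subset12\Z$.
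\end{thlett}

\begin{thlett}\label{thB}
For every $g\geq2$, the homomorphism $\lambda$ vanishes on $\Ker(r_\He)$.
\end{thlett}

\begin{corlett}\label{corC}
Let $j$ be a Heegaard embedding of $\Sigma$ in $S^3$ and let $\varphi\in\I$.
\begin{enumerate}
\item The integer $\lambda_j(\varphi)$ depends only on the action of $\varphi$ on $\pi/\pi'''$.
\item Its class modulo $12$ depends only on the action on $\pi/\pi''$. If $g\leq3$, so does the integer itself.
\item The Birman--Craggs homomorphisms factor through $r_H$, and $\Ker(r_H)\subset[\I,\I]$ for $g\geq3$.
\end{enumerate}
\end{corlett}

So the question of whether a solvable quotient determines the Casson invariant is settled in every genus. Morita's problem on $r_H$ is settled in genus $2$ and $3$, but we do not settle it for $g\geq4$. There we reduce it to the vanishing of an explicit combination of higher signatures of degree at least $8$ (Proposition \ref{formula}).

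Our first step parallels the method of Faes \cite[Section 2]{faes}. He writes an element of $J_3$ as a product of twists of genus $1$ and $2$, reads its Casson invariant from the algebraic numbers of these twists, and computes its action on a quotient of $\pi$ one twist at a time. We do the same for the action on $\pi/\pi''$, where each twist is a unipotent matrix. A factorization of an element of $\Ker(r_H)$ then gives a loop of unitary matrices over the torus of characters of $H$, and the count of twists is one of its Chern numbers. The bound on the genus of the twists is what allows us to control the other Chern numbers in Theorem \ref{thB}.

Several other ideas are borrowed. Signature bundles over the torus of characters go back to Lusztig \cite{lus}. Obtaining relations from the vanishing of Chern classes above the rank is a standard device for tautological classes \cite{mum,RW}; we apply it to a family that does not come from a surface bundle. The cocycle of Section \ref{secodd} is that of Polyakov and Wiegmann \cite{PW}, and it induces the classical map $\dd\log$ on $K_2$. Section \ref{sec3} relies on Elliott's computation for noncommutative tori \cite{ell}.

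In Section \ref{sec2} we construct the loop, compute its Chern classes and prove Theorem \ref{thA}. In Section \ref{sec3} we deform the loop with the parameter $q$, and we prove Theorem \ref{thB} and Corollary \ref{corC}.

\section{A loop attached to an element of the Magnus kernel}\label{sec2}

In this section we associate integers $A_0,\dots,A_g$ to a factorization of an element of $\Ker(r_H)$. We show that they satisfy a linear relation, that $A_1$ is $\pm4\lambda$, and that $A_3,A_5,\dots$ vanish. Theorem \ref{thA} follows.

\subsection{The Casson invariant as a count of twists}

A separating simple closed curve $c$ bounds a subsurface $S$ not containing $\partial\Sigma$. The genus of $S$ is called the \emph{genus} of $c$, and of the Dehn twist $T_c$. We use the following results of Johnson \cite{joh79,joh2} and Morita \cite{mor89,mor91}.

\begin{theorem}[Johnson, Morita]\label{JM}
\leavevmode
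\begin{enumerate}
\item The group $\K$ is generated by separating twists of genus $1$ and $2$.
\item There are homomorphisms $d,d':\K\to\Z$ sending a twist of genus $h$ to $4h(h-1)$ and $h(2h+1)$, respectively. On $J_3$ we have $d'=0$ and $\lambda_j=-d/24$.
\item If $\varphi\in\I$ and $\psi\in\K$, then $\lambda_j(\varphi\psi)=\lambda_j(\varphi)+\lambda_j(\psi)$.
\end{enumerate}
\end{theorem}

Fix $\varphi\in\Ker(r_H)$ and a factorization
\begin{equation}\label{fact}
\varphi=T_{c_1}^{\epsilon_1}\cdots T_{c_p}^{\epsilon_p},\qquad \epsilon_k=\pm1,
\end{equation}
where $c_k$ bounds a subsurface $S_k$ of genus $h_k\leq2$. The homomorphism $2d'-d$ sends a twist of genus $h$ to $6h$. Since $\varphi\in J_3$, we get
\begin{equation}\label{count}
4\lambda(\varphi)=\sum_k\epsilon_kh_k.
\end{equation}
The same formula holds for any element of $J_3$. For instance, the one used in \cite{faes} involves algebraically $10$ twists of genus $1$ and $-3$ twists of genus $2$, and it has $\lambda=1$.

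\subsection{The hermitian form}

A bar denotes the antilinear involution of a group algebra that inverts group elements. For a boundary connected sum $\Sigma=S\natural S'$, we have $\pi=\pi_1(S)*\pi_1(S')$ and $\zeta=\zeta_S\zeta_{S'}$. We recall the homotopy intersection form \cite{papa,tur} (see also \cite{MT}). Conventions vary, and (2) below fixes ours.

\begin{theorem}[Papakyriakopoulos, Turaev]\label{PT}
There is a sesquilinear pairing $\eta:I\times I\to\Z\pi$, linear in the first variable, with the following properties.
\begin{enumerate}
\item It is non-singular and $\M$-equivariant, and its augmentation is $\pm\omega$.
\item We have $\eta(m,n)+\overline{\eta(n,m)}=m\bar n$ and $\eta(m,\zeta-1)=-m$.
\item If $\Sigma=S\natural S'$, then $\eta$ restricts to the pairings of $S$ and $S'$, and $\eta(m,n)=0$ when $m$ comes from $S$ and $n$ from $S'$.
\end{enumerate}
\end{theorem}

Let $\rho:\pi\to G$ be a homomorphism such that $\rho(\zeta)=1$, and set $M:=\C G\otimes_{\Z\pi}I$. For $y\in\pi$ we write $[y]:=1\otimes(y-1)$, so that $[yy']=[y]+\rho(y)[y']$. Define a linear map $\partial:M\to\C G$ by $\partial[y]=\rho(y)-1$, and put
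\[
z:=[\zeta],\qquad \langle m,n\rangle:=\eta(m,n)-\tfrac12\,\partial m\,\overline{\partial n}.
\]
The corresponding objects for a summand $S$ of $\Sigma$ are denoted by $M_S$ and $z_S$.

\begin{lemma}\label{form}
The form $\langle-,-\rangle$ is skew-hermitian and non-singular, and $\langle z,z\rangle=0$. Both the form and $z$ are preserved by the mapping classes that preserve $\rho$. If $\Sigma=S\natural S'$ and $\rho(\zeta_S)=1$, then $M$ is isometric to the orthogonal sum of $M_S$ and $M_{S'}$.
\end{lemma}

\begin{proof}
Invariance is clear. Theorem \ref{PT}(2) shows that the form is skew-hermitian. As $\partial z=0$, it also gives $\langle m,z\rangle=-\partial m$, so $z$ is isotropic. Moreover
\[
\langle m,n\rangle=\eta\big(m,\,n+\tfrac12(\partial n)z\big),
\]
and $n\mapsto n+\frac12(\partial n)z$ is unipotent. Hence the form is non-singular.

For $m\in M_S$ and $n\in M_{S'}$, we have $\langle m,n\rangle=-\frac12\partial m\,\overline{\partial n}$. Therefore $n\mapsto n-\frac12(\partial n)z_S$ maps $M_{S'}$ onto $M_S^\perp$. This map is an isometry, because $z_S$ is orthogonal to itself and to $M_{S'}$.
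\end{proof}

We work with the hermitian form $Q:=\sqrt{-1}\,\langle-,-\rangle$. For the rest of Section \ref{sec2} we take $G=H$, written multiplicatively with basis $a_i,b_i$. Then $\C H$ is the ring of Laurent polynomials on the complexification $\T_\C$ of the torus
\[
\T:=\operatorname{Hom}(H,U(1)).
\]
We regard $M$ as the trivial bundle $\T\times\C^{2g}$. The form $Q$ is non-degenerate on each fiber. It has signature $(g,g)$, since this is so at the trivial character $\mathbf 1$. The section
\[
z=\sum_{i=1}^g\big((1-b_i)[\alpha_i]+(a_i-1)[\beta_i]\big)
\]
vanishes only at $\mathbf 1$.

Let $c$ bound a subsurface $S$ of genus $h$. We may write $\Sigma=S\natural S'$ and choose generators of $\pi$ \emph{adapted} to $S$, meaning that the first $h$ pairs generate $\pi_1(S)$. In such generators we define
\[
\theta_S:=\frac{1}{(2\pi\sqrt{-1})^2}\sum_{i\leq h}\big[\dd\log a_i\wedge\dd\log b_i\big]\in H^2(\T;\Z).
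\]
The class $\theta:=\theta_\Sigma$ does not depend on the generators. The transvection formula in the next lemma is due to Suzuki \cite{suz05}.

\begin{lemma}\label{twist}
We have $r_H(T_c)=1+N$ with $N=vw$, where $v$ is a column and $w$ is a row, both non-zero with entries in $\Z H$, and $wv=0$. Both vanish at $\mathbf 1$, and at this point
\[
\dd w\wedge\dd v=2\sum_{i\leq h}\dd a_i\wedge\dd b_i .
\]
For every real $s$, the matrix $1+sN$ preserves $Q$ and fixes $z$.
\end{lemma}

\begin{proof}
The twist fixes $\pi_1(S')$ and conjugates $\pi_1(S)$ by $\zeta_S^{\pm1}$. The exponent is a convention that affects only a global sign in what follows, and we take it to be $+1$. For $y\in\pi_1(S)$ we have $[\zeta_Sy\zeta_S^{-1}]=[y]-(\partial[y])z_S$. So we take $v=z_S$, and $w$ equal to $-\partial$ on $M_S$ and to $0$ on $M_{S'}$. Then $wv=-\partial z_S=0$.

As $v$ and $w$ vanish at $\mathbf 1$, the value of $\dd w\wedge\dd v$ there is independent of the basis of $M$. In the adapted basis, the $i$-th handle of $S$ contributes $(1-b_i,a_i-1)$ to $v$ and $(1-a_i,1-b_i)$ to $w$, which gives the formula. The last assertion is a polynomial identity in $s$, and it holds for all integers because $1+sN=r_H(T_c^s)$.
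\end{proof}

\subsection{Two relations between Chern classes}\label{secloop}

Write $r_H(T_{c_k})=1+N_k$ with $N_k=v_kw_k$, and let
\[
X_k:=(1+\epsilon_1N_1)\cdots(1+\epsilon_kN_k).
\]
Since $X_0=X_p=1$, the paths $X_{k-1}(1+s\epsilon_kN_k)$, $s\in[0,1]$, form a loop
\[
\ell:S^1\times\T\longrightarrow GL_{2g}(\C).
\]
Using $\ell$ as a clutching function, we get a bundle $W$ over $S^2\times\T$. By Lemma \ref{twist}, the form $Q$ and the isotropic section $z$ pass to $W$. Choose an orthogonal splitting $W=E^+\oplus E^-$ into a positive and a negative subbundle, each of rank $g$. Let $E_0^\pm$ be the restriction of $E^\pm$ to $\{\mathrm{pt}\}\times\T$, and let $\sigma$ generate $H^2(S^2;\Z)$. Then
\[
\ch(E^\pm)=\ch(E^\pm_0)+\sigma\sum_{i=0}^g\kappa_i^\pm,\qquad\kappa_i^\pm\in H^{2i}(\T;\Z).
\]
The classes $\kappa_i^\pm$ are integral because the Chern character is integral on a product of spheres. We have $\kappa_0^\pm=0$, because $\ell$ is constant over $\mathbf 1$.

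\begin{lemma}\label{base}
The total Chern class of $E_0^+$ is $e^x$, where $x=\pm\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{form}, $M$ is the orthogonal sum of the modules of the $g$ handles. Hence $E_0^+$ is a sum of line bundles, the $i$-th being pulled back from the 2-torus with coordinates $a_i,b_i$ of a bundle $L$ that does not depend on $i$.

Consider the case of one handle. A non-zero isotropic vector cannot lie in the negative subbundle. So the component of $z$ in $L$ vanishes only at $\mathbf 1$. The differential of $z$ at $\mathbf 1$ is an isomorphism onto $\sqrt{-1}\,(H\otimes\mathbb R)$, which also consists of isotropic vectors. This zero is therefore non-degenerate, and $L$ has degree $\pm1$. The first Chern classes $x_i$ of the $g$ line bundles satisfy $x_i^2=0$ and $\sum_i x_i=\pm\theta$, and thus $\prod_i(1+x_i)=e^{\pm\theta}$.
\end{proof}

Orient $\T$ so that $\int_\T x^g/g!=1$. The classes $x^k/k!$ are integral, so we can define
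\[
A_i:=\int_\T\kappa_i^+\,\frac{x^{g-i}}{(g-i)!}\ \in\Z .
\]

\begin{propo}\label{relation}
We have $\displaystyle\sum_{i=1}^g(-1)^i\,i!\,(i-2)\,A_i=0$.
\end{propo}

\begin{proof}
We use the identity $c=\exp\big(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k\big)$ and $\sigma^2=0$. They give
\[
c(E^+)=e^x\Big(1+\sigma\sum_i(-1)^i\,i!\,\kappa_i^+\Big).
\]
Since $E^+$ has rank $g$, the class $c_{g+1}(E^+)$ is zero. Integrating over $S^2\times\T$, we get
\begin{equation}\label{rel1}
\sum_i(-1)^i\,i!\,A_i=0.
\end{equation}
The component of $z$ in $E^+$ vanishes only on $S^2\times\{\mathbf 1\}$, again because $z$ is isotropic. So the Euler class $c_g(E^+)$ is supported there. The class $x$ restricts to zero on a neighborhood of this sphere, hence $x\,c_g(E^+)=0$. Integrating, we get
\begin{equation}\label{rel2}
\sum_i(-1)^i\,i!\,(g-i)\,A_i=0.
\end{equation}
Multiply \eqref{rel1} by $g-2$, subtract \eqref{rel2}, and recall that $A_0=0$.
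\end{proof}

\subsection{The components of odd index}\label{secodd}

The classes $\kappa_i^+$ with $i$ odd can be computed without the hermitian form. Indeed, $\langle-,-\rangle$ and $\ell$ have coefficients in $\mathbb RH$. Complex conjugation of coordinates thus maps the fiber of $W$ over a character $\chi$ antilinearly to the fiber over $\bar\chi$, and it changes the sign of $Q$. So $E^-$ is isomorphic to the pull-back of $\overline{E^+}$ by $\chi\mapsto\bar\chi$. This involution acts trivially on the even cohomology of $\T$, whence $\kappa_i^-=(-1)^{i+1}\kappa_i^+$. For $i$ odd, it follows that $2\kappa_i^+=\kappa_i^++\kappa_i^-$ is a component of $\ch(W)$. The Chern character of a clutched bundle is given by
\begin{equation}\label{clutch}
\kappa_i^++\kappa_i^-=\int_{S^1}\ell^*y_i,
\end{equation}
where $y_i\in H^{2i+1}(GL_{2g}(\C);\Q)$ is a universal primitive class. Up to sign, $y_1$ is represented by $\frac1{24\pi^2}\tr(X^{-1}\dd X)^3$.

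\begin{lemma}\label{weights}
If $i\geq3$ is odd, then $\kappa_i^+=0$.
\end{lemma}

\begin{proof}
Each segment of $\ell$ is polynomial in $s$. So $\ell$ extends to a morphism of complex varieties $Z\times\T_\C\to GL_{2g}(\C)$, where $Z$ is a cycle of affine lines, the point $1$ of each line being glued to the point $0$ of the next. The curve $Z$ retracts onto $S^1$, and $H^1(Z)$ has weight $0$. Hence $H^1(Z)\otimes H^{2i}(\T_\C)$ is pure of weight $4i$. By Deligne \cite[\S9.1]{del}, the class $y_i$ spans a Hodge structure of weight $2i+2$. Pull-back and the K\"unneth projection are morphisms of mixed Hodge structures, so \eqref{clutch} vanishes unless $4i=2i+2$.
\end{proof}

\begin{propo}\label{degree2}
We have $\kappa_1^+=\pm\sum_k\epsilon_k\theta_{S_k}$. Consequently $A_1=\pm4\lambda(\varphi)$.
\end{propo}

\begin{proof}
For invertible matrices of functions $X$ and $Y$, put
\[
C(X,Y):=\tr\big(X^{-1}\dd X\wedge\dd Y\,Y^{-1}\big),\qquad \Xi:=\sum_kC(X_{k-1},1+\epsilon_kN_k).
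\]
The form $\Xi$ is regular on $\T_\C$. It vanishes at $\mathbf 1$, where all the $\dd N_k$ vanish.

\smallskip
\emph{Step 1: $2\kappa_1^+=\pm[\Xi]/8\pi^2$.} Writing $\mu(X):=\tr(X^{-1}\dd X)^3$, we have
\[
\mu(XY)=\mu(X)+\mu(Y)-3\,\dd C(X,Y).
\]
We apply this on $[0,1]\times\T$ to $X=X_{k-1}$ and $Y=1+s\epsilon_kN_k$, and we drop the index $k$. The form $\mu(X)$ does not involve $\dd s$. Since $N^2=0$, we have $N\,\dd N\,N=0$, and the coefficient of $\dd s$ in $\mu(Y)$ is a multiple of $\tr(N\,\dd N\wedge\dd N)$. Now $wv=0$ gives $w\,\dd N=(w\,\dd v)w$ and $\dd N\,v=v(\dd w\,v)$. Hence
\[
\tr(N\,\dd N\wedge\dd N)=(w\,\dd N)\wedge(\dd N\,v)=(w\,\dd v)\wedge(wv)(\dd w\,v)=0 .
\]
By Stokes' formula, $\int_{S^1}\mu(\ell)$ is $\pm3\,\Xi$ plus an exact form. The claim follows from \eqref{clutch}.

\smallskip
\emph{Step 2: the form $\Xi':=\Xi-2\sum_k\epsilon_k\,\dd w_k\wedge\dd v_k$ is translation-invariant.} Let $F$ be the fraction field of $\C H$. The function $C$ is a 2-cocycle on the stable group $SL(F)$ with values in $\Omega^2_{F/\C}$. It defines a central extension $\widehat{SL}$, with product
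\[
(X,\nu)(Y,\nu')=(XY,\nu+\nu'+C(X,Y)).
\]
The intersection of the commutator subgroup of $\widehat{SL}$ with $\Omega^2_{F/\C}$ is the image of $K_2(F)$. This group is generated by Steinberg symbols, which are commutators of lifts of diagonal matrices \cite[\S\S5, 8, 9]{mil}. For diagonal $X$ and $Y$ we have
\[
C(X,Y)-C(Y,X)=2\sum_i\dd\log X_{ii}\wedge\dd\log Y_{ii}.
\]
So this intersection consists of sums of forms $\dd\log f\wedge\dd\log f'$, with $f,f'\in F^\times$.

The constant matrices lift to a perfect subgroup $SL(\C)\times\{0\}$. Hence $(e,0)$ lies in the commutator subgroup of $\widehat{SL}$, where $e:=1+\epsilon E_{12}$. Given $N=vw$ as in Lemma \ref{twist}, choose $U\in SL(F)$ with first column $v$, such that the second row of $U^{-1}$ is $w$. Then $UeU^{-1}=1+\epsilon N$, and the conjugate of $(e,0)$ by $(U,0)$ is $(1+\epsilon N,-C(1+\epsilon N,U))$. With $\gamma:=U^{-1}\dd U$, we compute
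\[
C(1+\epsilon N,U)=\tr(e^{-1}\gamma e\wedge\gamma)=-2\epsilon(\gamma\wedge\gamma)_{21}=2\epsilon\,\dd\gamma_{21}=2\epsilon\,\dd w\wedge\dd v .
\]
Thus each $(1+\epsilon_kN_k,-2\epsilon_k\,\dd w_k\wedge\dd v_k)$ is in the commutator subgroup. The product of these elements is $(1,\Xi')$, so $\Xi'$ is a sum of forms $\dd\log f\wedge\dd\log f'$.

Expand $\Xi'$ in the basis of wedge products of the $\dd\log a_i$ and $\dd\log b_i$. The coefficients are Laurent polynomials, as $\Xi'$ is regular on $\T_\C$. They have no pole along the divisors where some $a_i$ or $b_i$ is $0$ or $\infty$, since the same is true of the coefficients of any $\dd\log f$. Hence they are constant.

\smallskip
\emph{Step 3.} An invariant form is determined by its value at $\mathbf 1$. By Lemma \ref{twist}, we get $[\Xi']=16\pi^2\sum_k\epsilon_k\theta_{S_k}$. The forms $\dd w_k\wedge\dd v_k$ are exact on $\T$, so $[\Xi]=[\Xi']$, and Step 1 gives the value of $\kappa_1^+$. Finally, in adapted generators one sees that $\int_\T\theta_{S_k}\,x^{g-1}/(g-1)!=\pm h_k$, the sign being that of $x=\pm\theta$. We conclude by \eqref{count}.
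\end{proof}

\subsection{The kernel of $r_H$}

Substituting Lemma \ref{weights} and Proposition \ref{degree2} in Proposition \ref{relation}, and noting that $A_2$ has coefficient zero, we obtain a formula for the Casson invariant.

\begin{propo}\label{formula}
For any $\varphi\in\Ker(r_H)$ and any factorization \eqref{fact},
\[
\pm\lambda(\varphi)=\sum_{\substack{4\leq i\leq g\\ i\ \mathrm{even}}}\frac{(i-2)\,i!}{4}\,A_i=12A_4+720A_6+\cdots .
\]
\end{propo}

\begin{proof}[Proof of Theorem \ref{thA}]
The sum is empty if $g\leq3$. In general the $A_i$ are integers, and every coefficient is divisible by $12$.
\end{proof}

\section{Vanishing on the kernel of $r_\He$}\label{sec3}

In this section we show that $A_i=0$ for $i\geq4$ when $\varphi\in\Ker(r_\He)$. The $A_i$ are, up to sign, the coefficients of a polynomial that describes how the loop $\ell$ varies with $q=e^{2\pi\sqrt{-1}\,t}$. Periodicity in $t$ will bound the degree of this polynomial.

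We first recall some facts on hermitian forms (see \cite{kar}). Let $\mathfrak A$ be a unital $C^*$-algebra, and let $M$ be a finitely generated free $\mathfrak A$-module with a non-singular hermitian form. Then $M$ is the orthogonal sum of a positive module $M^+$ and a negative module $M^-$. Polar decomposition retracts the isometry group $U(M)$ onto $U(M^+)\times U(M^-)$. An isometry therefore has a class in $K_1(\mathfrak A)^2$. If this class is zero, the isometry can be joined to the identity once enough copies of the form $\operatorname{diag}(1,-1)$ are added to $M$. Similarly, a loop $\ell$ in $U(M)$ has a class in $K_0(\mathfrak A)^2$, whose first component we denote by $\xi(\ell)$. It is additive in $\ell$ and natural in $\mathfrak A$. It does not change when $\ell$ is extended by the identity on an orthogonal summand. For $\mathfrak A=C(\T)$ and the loop of Section \ref{secloop}, Bott periodicity gives $\ch\xi(\ell)=\pm\sum_i\kappa_i^+$.

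For $R>0$, let $\B_{[0,R]}$ be the universal $C^*$-algebra generated by unitaries $a_i,b_i$ and a central self-adjoint element $t$ with spectrum in $[0,R]$, subject to the relations of $\He$ with $q=e^{2\pi\sqrt{-1}\,t}$. Its fiber $\B_t$ at a value of $t$ is a noncommutative torus, with a canonical trace $\tau_t$. For an integer $t$ it is $C(\T)$. The following is the case of the forms $t\omega$ in \cite[\S\S2--3]{ell}, where the trace is computed as the exterior exponential of the form.

\begin{theorem}[Elliott]\label{elliott}
The evaluation maps $K_*(\B_{[0,R]})\to K_*(\B_t)$, $\xi\mapsto\xi_t$, are isomorphisms. For $\xi\in K_0(\B_{[0,R]})$, we have $\tau_t(\xi_t)=P_{\xi_0}(t)$, where
\[
P_{\xi_0}(t):=\sum_{i=0}^g\pm\,t^i\int_\T\ch_i(\xi_0)\,\frac{x^{g-i}}{(g-i)!}
\]
and the signs do not depend on $\xi$ or $R$.
\end{theorem}

Set $\B:=\B_{[0,2]}$. Translation by $1$ identifies the part of $\B$ over $[1,2]$ with $\B_{[0,1]}$, preserving the unitary generators and the traces. Computing $\tau_{1+t}(\xi_{1+t})$ in two ways, we get
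\begin{equation}\label{shift}
P_{\xi_1}(t)=P_{\xi_0}(t+1)\qquad\text{for all }\xi\in K_0(\B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $\varphi\in\Ker(r_\He)$, with a factorization \eqref{fact}. The boundary loop has image $q^g$ in $\He$, so Lemma \ref{form} does not apply to $\Sigma$ itself. We use instead the surface $D:=(-\Sigma)\natural\Sigma$, and we map the fundamental groups of both summands to $\He$ by the same homomorphism. The boundary of $D$ then has trivial image. So $M_D$ is a non-singular hermitian $\C\He$-module, on which $\K$ acts by isometries through the second summand. The element $\varphi$ acts as the identity.

\smallskip
\emph{Each twist is defined over a small algebra.} Write $\Sigma=S_k\natural S_k'$. Then
\[
D=(-S'_k)\natural D_k\natural S_k',\qquad D_k:=(-S_k)\natural S_k .
\]
The boundary of $D_k$ also has trivial image. By Theorem \ref{PT}(3) and Lemma \ref{form}, $M_{D_k}$ is a non-singular submodule of $M_D$. The twist $T_{c_k}$ preserves it, and $T_{c_k}-1$ maps $M_D$ into it. Being an isometry, $T_{c_k}$ is therefore the identity on $M_{D_k}^\perp$. The hermitian module $M_{D_k}$ and its isometry $T_{c_k}$ are both defined over the Heisenberg group of $S_k$. Let $\B^k$ be the analogue of $\B$ for $S_k$. Adapted generators give a homomorphism $\B^k\to\B$. At $t=0$ and at $t=1$, it is the pull-back along the projection of $\T$ onto the torus $\T_k$ of characters of $H_1(S_k)$. Note that $\dim\T_k=2h_k\leq4$.

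\smallskip
\emph{Deformation of the loop.} At $t=0$, the isometry $T_{c_k}^{\epsilon_k}$ of $M_{D_k}$ is joined to the identity by the path $1+s\epsilon_kN_k$. By Theorem \ref{elliott} applied to $S_k$, its class in $K_1(\B^k)^2$ is zero. After adding the same number of copies of $\operatorname{diag}(1,-1)$ to all our modules, we can choose a path $f_k$ from the identity to $T_{c_k}^{\epsilon_k}$ in the isometry group of $M_{D_k}$ over $\B^k$. We extend scalars to $\B$, and we extend $f_k$ by the identity on $M_{D_k}^\perp$. Since $\varphi$ acts trivially, the pointwise product $f:=f_1\cdots f_p$ is a loop. Let $\xi:=\xi(f)\in K_0(\B)$.

Let $t$ be $0$ or $1$. In both cases the map $\C\He\to\B_t=C(\T)$ is the one given by $q=1$. At this value of $t$, the path $f_k$ differs from $1+s\epsilon_kN_k$ by a loop $\ell_{k,t}$ defined over $C(\T_k)$. The pointwise product of the paths $1+s\epsilon_kN_k$ is homotopic to the loop $\ell$ on the non-singular submodule $M_\Sigma$, and it is the identity on $M_\Sigma^\perp$. Therefore
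\[
\xi_t=\xi(\ell)+\sum_k\xi(\ell_{k,t})\ \in K^0(\T).
\]
The class $\xi(\ell_{k,t})$ is pulled back from $\T_k$, so its polynomial has degree at most $2$.

\smallskip
\emph{Conclusion.} Let $P(t):=P_{\xi(\ell)}(t)=\sum_i\pm A_it^i$. We have shown that $P_{\xi_0}-P$ and $P_{\xi_1}-P$ have degree at most $2$. By \eqref{shift}, so does $P(t+1)-P(t)$. Hence $P$ has degree at most $3$, that is, $A_i=0$ for $i\geq4$. Proposition \ref{formula} now gives $\lambda(\varphi)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The kernel $\Delta$ of $\pi\to\He$ contains $\pi''$, so $[\Delta,\Delta]$ contains $\pi'''$. If $\varphi$ and $\varphi'$ induce the same automorphism of $\pi/\pi'''$, then $\psi:=\varphi^{-1}\varphi'$ lies in $\Ker(r_\He)$. By Theorem \ref{JM}(3), $\lambda_j(\varphi')=\lambda_j(\varphi)+\lambda(\psi)$, and (1) follows from Theorem \ref{thB}. In the same way, (2) follows from Theorem \ref{thA}.

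The Birman--Craggs homomorphisms \cite{BC} are the maps $\varphi\mapsto\lambda(S^3_{j,\varphi})\bmod2$, for all embeddings $j$ of $\Sigma$ in $S^3$. Any such embedding extends to a Heegaard embedding of a larger surface (see \cite[Lemma 2.1]{MM}), and extension by the identity preserves the kernel of $r_H$. So these maps vanish on $\Ker(r_H)$, by Theorem \ref{thA}. For $g\geq3$, Johnson \cite{joh3} showed that $[\I,\I]$ is the intersection of their kernels with $\K$. This proves (3).
\end{proof}

\begin{rem}
The Poincar\'e sphere has Casson invariant $\pm1$. Hence in no genus is it obtained from $S^3$ by a gluing map acting trivially on $\pi/\pi''$, although it is obtained by one acting trivially on $\pi/\Gamma_5\pi$ \cite{faes}.
\end{rem}

\begin{rem}
The kernel of $r_\He$ is non-trivial, at least for $g\geq5$. View $\Sigma$ as a disk with $g$ holes, each capped by a handle. A framed pure braid on the holes acts by conjugating the $i$-th handle by its longitude $l_i$, and we choose the framings so that every $l_i$ has trivial image in $\He$. The boundaries of the handles all map to $q$. If the braid lies in the kernel of the Burau representation, then $(1-q)[l_i]=0$, so $[l_i]=0$ and $r_\He$ sends the braid to the identity. Such non-trivial braids exist for $g\geq5$ by Bigelow \cite{big}.
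\end{rem}

\begin{rem}
For $g\geq4$, we do not know whether the sum in Proposition \ref{formula} can be non-zero on $\Ker(r_H)$. This is what remains of Morita's problem. The first open case is $g=4$, where the question is whether the degree $8$ class $\kappa_4^+$ always vanishes.
\end{rem}

\begin{thebibliography}{99}

\bibitem{big} S. Bigelow. The Burau representation is not faithful for $n=5$. \emph{Geom. Topol.}, 3:397--404, 1999.

\bibitem{BC} J. Birman and R. Craggs. The $\mu$-invariant of 3-manifolds and certain structural properties of the group of homeomorphisms of a closed, oriented 2-manifold. \emph{Trans. Amer. Math. Soc.}, 237:283--309, 1978.

\bibitem{BPS} C. Blanchet, M. Palmer and A. Shaukat. Heisenberg homology on surface configurations. arXiv:2109.00515.

\bibitem{CF} T. Church and B. Farb. Infinite generation of the kernels of the Magnus and Burau representations. \emph{Algebr. Geom. Topol.}, 10:837--851, 2010.

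\bibitem{del} P. Deligne. Th\'eorie de Hodge III. \emph{Publ. Math. IH\'ES}, 44:5--77, 1974.

\bibitem{ell} G. Elliott. On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group. In \emph{Operator algebras and group representations, Vol. I}, pages 157--184. Pitman, 1984.

\bibitem{faes} Q. Faes. Triviality of the $J_4$-equivalence among homology 3-spheres. arXiv:2105.14253.

\bibitem{hain} R. Hain. Infinitesimal presentations of the Torelli groups. \emph{J. Amer. Math. Soc.}, 10:597--651, 1997.

\bibitem{joh79} D. Johnson. Homeomorphisms of a surface which act trivially on homology. \emph{Proc. Amer. Math. Soc.}, 75:119--125, 1979.

\bibitem{joh2} D. Johnson. The structure of the Torelli group II. \emph{Topology}, 24:113--126, 1985.

\bibitem{joh3} D. Johnson. The structure of the Torelli group III. \emph{Topology}, 24:127--144, 1985.

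\bibitem{kar} M. Karoubi. P\'eriodicit\'e de la $K$-th\'eorie hermitienne. In \emph{Algebraic $K$-theory III}, Lecture Notes in Math. 343, pages 301--411. Springer, 1973.

\bibitem{lus} G. Lusztig. Novikov's higher signature and families of elliptic operators. \emph{J. Differential Geom.}, 7:229--256, 1972.

\bibitem{magnus} W. Magnus. On a theorem of Marshall Hall. \emph{Ann. of Math.}, 40:764--768, 1939.

\bibitem{MM} G. Massuyeau and J.-B. Meilhan. Equivalence relations for homology cylinders and the core of the Casson invariant. \emph{Trans. Amer. Math. Soc.}, 365:5431--5502, 2013.

\bibitem{MT} G. Massuyeau and V. Turaev. Fox pairings and generalized Dehn twists. \emph{Ann. Inst. Fourier}, 63:2403--2456, 2013.

\bibitem{mil} J. Milnor. \emph{Introduction to algebraic $K$-theory}. Ann. of Math. Studies 72. Princeton University Press, 1971.

\bibitem{mor89} S. Morita. Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I. \emph{Topology}, 28:305--323, 1989.

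\bibitem{mor91} S. Morita. On the structure of the Torelli group and the Casson invariant. \emph{Topology}, 30:603--621, 1991.

\bibitem{mor93} S. Morita. Abelian quotients of subgroups of the mapping class group of surfaces. \emph{Duke Math. J.}, 70:699--726, 1993.

\bibitem{mor06} S. Morita. Cohomological structure of the mapping class group and beyond. In \emph{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. 74. Amer. Math. Soc., 2006. Problem numbers refer to arXiv:math/0507308.

\bibitem{mum} D. Mumford. Towards an enumerative geometry of the moduli space of curves. In \emph{Arithmetic and geometry, Vol. II}, pages 271--328. Birkh\"auser, 1983.

\bibitem{papa} C. D. Papakyriakopoulos. Planar regular coverings of orientable closed surfaces. In \emph{Knots, groups, and 3-manifolds}, Ann. of Math. Studies 84, pages 261--292. Princeton University Press, 1975.

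\bibitem{PR} W. Pitsch and R. Riba. Finite type invariants in low degrees and the Johnson filtration. arXiv:2311.09924.

\bibitem{PW} A. Polyakov and P. Wiegmann. Goldstone fields in two dimensions with multivalued actions. \emph{Phys. Lett. B}, 141:223--228, 1984.

\bibitem{RW} O. Randal-Williams. Relations among tautological classes revisited. \emph{Adv. Math.}, 231:1773--1785, 2012.

\bibitem{suz02} M. Suzuki. The Magnus representation of the Torelli group $\I_{g,1}$ is not faithful for $g\geq2$. \emph{Proc. Amer. Math. Soc.}, 130:909--914, 2002.

\bibitem{suz05} M. Suzuki. On the kernel of the Magnus representation of the Torelli group. \emph{Proc. Amer. Math. Soc.}, 133:1865--1872, 2005.

\bibitem{tur} V. Turaev. Intersections of loops in two-dimensional manifolds. \emph{Mat. Sb.}, 106(148):566--588, 1978.

\end{thebibliography}
\end{document}
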